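# Positive scalar curvature and nullbordisms up to surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botvinnik, Ebert and Randal-Williams proved that the looped $KO$-orientation of a Madsen–Tillmann–Weiss spectrum factors through the space of positive scalar curvature metrics on a compact spin manifold of dimension at least $6$, whenever that space is nonempty. We give a short proof, which is the same in even and odd dimensions. The cobordism category acts on spaces of nullbordisms up to surgery, and simply-connected cobordisms act invertibly. This observation replaces the stable homology of diffeomorphism groups in the original proof, and the theory of stable metrics in a later one.

## 1. Introduction

### 1.1. Statement of results

Metrics of positive scalar curvature (psc) can be constructed by surgery [GL1], and on spin manifolds they can be told apart by the Dirac operator [Hi]. Botvinnik, Ebert and Randal-Williams [BERW] combined these two facts to find a large part of real $K$-theory in the topology of spaces of psc metrics. Our purpose is to prove their theorem more simply.

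Let $W$ be a nonempty compact spin $d$-manifold with collared, possibly empty, boundary, and let $h$ be a psc metric on $\partial W$. Write $\mathcal R^+(W)_h$ for the space of psc metrics which equal $h+dx^2$ on the collar. Joining a metric linearly to a fixed $g_0\in\mathcal R^+(W)_h$ gives a path of Dirac operators with invertible ends. This defines Hitchin's *index difference*
$$\operatorname{inddiff}_{g_0}:\mathcal R^+(W)_h\longrightarrow\Omega^{\infty+d+1}\mathrm{KO}.$$
Let $\mathrm{MTSpin}(d)$ be the Thom spectrum of the negative of the universal bundle on $B\mathrm{Spin}(d)$. Its $KO$-theory Thom class induces $\hat{\mathscr A}_d:\Omega^\infty\mathrm{MTSpin}(d)\to\Omega^{\infty+d}\mathrm{KO}$. Two maps are *weakly homotopic* if they become homotopic on every finite complex mapping to their source.

**Theorem A.** *If $d\ge6$, there is a pointed map $\rho:\Omega^{\infty+1}\mathrm{MTSpin}(d)\to\mathcal R^+(W)_h$ such that $\operatorname{inddiff}_{g_0}\circ\rho$ is weakly homotopic to $\Omega\hat{\mathscr A}_d$.*

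**Theorem B.** *If $d=2n+1\ge7$, there is a map $\rho':\Omega^{\infty+2}\mathrm{MTSpin}(2n)\to\mathcal R^+(W)_h$ such that $\operatorname{inddiff}_{g_0}\circ\rho'$ is weakly homotopic to $\Omega^2\hat{\mathscr A}_{2n}$.*

**Corollary C.** *If $d\ge6$ and $k\ge0$, the induced map $\pi_k(\mathcal R^+(W)_h,g_0)\to KO_{k+d+1}(*)$ is nontrivial whenever its target is.*

The statements are not new. Theorem A for even $d$, Theorem B and Corollary C are Theorems B, C and A of [BERW]. A treatment of both parities at once was given by Ebert and Randal-Williams [ERW2].

### 1.2. Outline of the proof

Call a surgery *admissible* if both it and its reverse have codimension at least $3$. For a closed spin $(d-1)$-manifold $M$ we define a category $\mathcal S(M)$. Its objects are nullbordisms of $M$ in which some admissible surgeries have been left half done, so that there are holes. Its morphisms fill holes, in either of the two possible ways. Two observations produce $\rho$.

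1. Gluing on a cobordism $K:M_0\leadsto M_1$ gives a map $B\mathcal S(M_0)\to B\mathcal S(M_1)$, whose homotopy class is unchanged by admissible surgery on $K$. If $K$ and its ends are $1$-connected, such surgeries turn the double of $K$ into a cylinder. The map is therefore an equivalence.
2. By Chernysh's surgery theorem, filling a hole does not change the weak homotopy type of the space of psc metrics.

Each observation gives a fibre sequence, by Quillen's Theorem B. For a suitable category $\mathcal C$ of $1$-connected cobordisms, the two fibre transport maps compose to
$$\rho:\ \Omega^{\infty+1}\mathrm{MTSpin}(d)\simeq\Omega^2B\mathcal C\longrightarrow\Omega B\mathcal S(S^{d-1})\longrightarrow\mathcal R^+(W)_h .$$

To compute the index difference, we stretch each hole into a cylindrical end. A map to $B\mathcal S(S^{d-1})$ then gives a family of complete manifolds with psc at infinity, which has an index. One deformation compares this index with $\operatorname{inddiff}_{g_0}$, and another compares it with $\hat{\mathscr A}_d$.

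### 1.3. Earlier work

The proof in [BERW] uses the theorem of Galatius and Randal-Williams on the stable homology of diffeomorphism groups, in its acyclic form. It extends a fibration over a plus construction, after showing that mapping class groups act on spaces of psc metrics through abelian groups. Odd dimensions require a spectral flow theorem and a quasifibration theorem for boundary conditions.

Perlmutter [Pe] gave a proof based on a cobordism category of Morse functions, whose homotopy type he determines in a separate paper. He retains most of the index theory of [BERW].

Closest to ours is the proof in [ERW2], which also starts from $\Omega^2B\mathcal C$. It puts psc metrics on all objects and morphisms of $\mathcal C$. It therefore needs the existence theory for stable metrics [ERW1], the identification of a homotopy fibre with a category of concordances, and deloopings of both the space of metrics and the index difference. Frenck and Hertl [FH] use the map of [ERW2] and detect its image geometrically.

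We import three substantial results, all of which [ERW2] also uses:

- Chernysh's theorem (Theorem 2.1.1);
- the homotopy type of $B\mathcal C$ (Theorem 2.3.1);
- the family index theorem for submersions (Theorem 3.3.1), with the analysis underlying it.

Only the first concerns scalar curvature. None of the other ingredients of the earlier proofs listed above is needed, because we put no psc metrics on the objects or morphisms of $\mathcal C$ and never vary a boundary condition.

Several ideas are borrowed. The action of a cobordism category on moduli spaces of nullbordisms goes back to Tillmann [Ti]; see also [GMTW, GRW]. Categories of half-done surgeries come from Madsen and Weiss [MW]. Our second fibre sequence is a variant of Perlmutter's. Sending a psc region to infinity is the principle of the relative index theorem [GL2]. What we add is the first observation above and the index computation which goes with it.

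## 2. Surgery and cobordism categories

This section collects the geometric and homotopy-theoretic tools. Throughout, $d\ge6$.

### 2.1. Admissible surgeries

Let $p,q\ge2$ with $p+q=d-1$, and give $P=S^p\times S^q$ the product of the unit round metrics. It bounds
$$N^-=S^p\times D^{q+1}\qquad\text{and}\qquad N^+=D^{p+1}\times S^q .$$
Give each disc factor a torpedo metric [EF] whose cylindrical part has length greater than $1$. Then $N^\pm$ has psc and ends in the Riemannian cylinder $P\times[0,1]$, with boundary $P\times\{1\}$. We call $N^\pm\setminus(P\times(0,1])$ a *plug*. We call these metrics, and the metric $h+dx^2$ on the collar of $\partial W$, *standard*. An *admissible surgery* replaces an embedded $N^-$ by $N^+$.

**Theorem 2.1.1** (Chernysh [Ch]; see also [EF]). *Let $Z$ be a compact $d$-manifold, let $k$ be a psc metric on $\partial Z$, and let $N^\pm$ be embedded in $Z$ away from the collar. The inclusion into $\mathcal R^+(Z)_k$ of the subspace of metrics which are standard on $N^\pm$ is a weak equivalence.*

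The next lemma is the handle argument of Gromov and Lawson [GL1].

**Lemma 2.1.2.** *Let $K:M_0\leadsto M_1$ be a $d$-dimensional spin cobordism, with $K$, $M_0$ and $M_1$ all $1$-connected. Let $\bar K:M_1\leadsto M_0$ be its mirror image. Then finitely many admissible spin surgeries in the interior turn $K\cup\bar K$ into $M_0\times[0,1]$.*

*Proof.* After its corners are rearranged, $K\times[0,1]$ is a spin bordism relative to the boundary between these two $1$-connected manifolds. As it is spin and has dimension at least $7$, surgery on circles and $2$-spheres makes it $2$-connected. It is then $2$-connected relative to both ends. By handle trading [Wa] it has a handle decomposition with indices between $3$ and $d-2$. These handles are the traces of surgeries on spheres $S^p$ with $2\le p\le d-3$. ∎

### 2.2. Classifying spaces

As in [MW, GMTW], we treat spaces of manifolds and of metrics as sheaves on the category of smooth manifolds. We describe their points; a section over $X$ is a smooth family of such points. The classifying space $B\mathcal A$ of a sheaf of categories $\mathcal A$ is the realisation of $[k]\mapsto B(\mathcal A(\Delta^k))$, formed with extended simplices.

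An *$\mathcal A$-cocycle* on a compact manifold $X$ consists of an open cover $U_1,\dots,U_n$, objects $a_i$ over $U_i$, and morphisms $a_i\to a_j$ over $U_i\cap U_j$ for $i<j$, compatible with composition. Homotopy classes of maps $X\to B\mathcal A$ are represented by cocycles, uniquely up to concordance. This holds naturally in $\mathcal A$, and relative to a closed set near which a cocycle is already given [MW, §§2.4, 4.1, Appendix A].

The cocycles of [MW] are indexed by finite sets $I$ of members of a cover. To pass to our form, take a partition of unity $\lambda_j$. The open sets $\{\min_{j\in I}\lambda_j>\max_{j\notin I}\lambda_j\}$ meet only for nested $I$, so they can be grouped and ordered by $|I|$.

Let $\mathcal F$ be a functor from $\mathcal A$ to categories, defined compatibly on smooth families. The category $\mathcal A\wr\mathcal F$ has objects $(a,x)$ with $x\in\mathcal F(a)$, and morphisms $(f:a\to a',\ f_*x\to x')$. We use the following standard form of Quillen's Theorem B.

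**Lemma 2.2.1.** *Suppose that*

1. *for every $q$, the projection from pairs $(a,\ x_0\to\dots\to x_q\text{ in }\mathcal F(a))$ to objects $a$ has the concordance lifting property;*
2. *every morphism $a\to a'$ induces a weak equivalence $B\mathcal F(a)\to B\mathcal F(a')$.*

*Then $B\mathcal F(a)\to B(\mathcal A\wr\mathcal F)\to B\mathcal A$ is a homotopy fibre sequence.*

*Proof.* Apply Thomason's theorem [Th] over each $\Delta^k$. It identifies $B(\mathcal A\wr\mathcal F)$, over $B\mathcal A$, with the realisation of a simplicial space $T_\bullet$. Here $T_p$ consists of chains $a_0\to\dots\to a_p$ together with a point of $B\mathcal F(a_0)$. By (1), the map $T_p\to|N_p\mathcal A|$ has homotopy fibre $B\mathcal F(a_0)$. By (2), all simplicial operators induce equivalences on these fibres. Now apply [Se, Proposition 1.6]. ∎

An object $x\in\mathcal F(a)$ thus determines a pointed *fibre transport* map $\tau:\Omega_aB\mathcal A\to B\mathcal F(a)$. Let $X$ be a closed manifold and let $v:X\to\Omega_aB\mathcal A$ have adjoint $\bar v:X\times S^1\to B\mathcal A$. By the definition of $\tau$, there is an $(\mathcal A\wr\mathcal F)$-cocycle on $X\times[0,1]$ such that:

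- near $X\times\{0\}$ it is constant at $(a,x)$;
- near $X\times\{1\}$ it is pulled back from an $\mathcal F(a)$-cocycle representing $\tau v$;
- its image in $\mathcal A$, which consists of identities near both ends, closes up to a cocycle representing $\bar v$.

We call this cocycle a *lift* of $v$.

### 2.3. The cobordism category

Let $\mathrm{Cob}$ be the spin cobordism category. Its objects are closed spin $(d-1)$-manifolds $M\subset\mathbb R^\infty$. Its non-identity morphisms are spin cobordisms $K\subset[0,\ell]\times\mathbb R^\infty$ which are cylindrical near their ends. Spin structures are recorded as bundle maps to the universal bundle on $B\mathrm{Spin}(d)$.

Let $\mathcal C\subset\mathrm{Cob}$ have as objects the $1$-connected manifolds, and as morphisms the cobordisms which are $2$-connected relative to their outgoing end. Such cobordisms are themselves $1$-connected.

**Theorem 2.3.1** ([GMTW]; [GRW, Theorems 3.1 and 4.1]). *The Pontrjagin–Thom map $\alpha:B\mathrm{Cob}\to\Omega^{\infty-1}\mathrm{MTSpin}(d)$ and its restriction to $B\mathcal C$ are weak equivalences.*

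This is the case $(\kappa,l)=(2,1)$ of the cited theorems; compare [ERW2, §1.2]. It uses neither the middle-dimensional surgery nor the group completion argument of [GRW].

## 3. Index theory

We describe a class of Fredholm families from which parts may be cut away freely, and we state the index theorem for it. Base manifolds are compact, and $\pm$ denotes a sign depending only on $d$ and on conventions. We write $\sigma:KO^{n-1}(X)\to KO^n(X\times S^1)$ for the suspension map, which is split injective.

### 3.1. Dirac operators with a potential

A *family* is a submersion $E\to X$ with $d$-dimensional fibres and a spin structure on its vertical tangent bundle. It need not be locally trivial. Metrics, differentials and curvature are taken fibrewise. We call a metric *complete* if there is a proper smooth function $r:E\to[0,\infty)$ with $|dr|$ bounded.

**Definition 3.1.1.** A *Dirac datum* $(E,g,\phi)$ is a family with a complete metric $g$ and a bounded smooth function $\phi$ such that, for some $c>0$, the conditions
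$$d\phi=0\qquad\text{and}\qquad\max(|\phi|,\operatorname{scal}_g)\ge c\tag{3.1.2}$$
hold outside a compact set $Q\subset E$. It is *positive* over a closed set $Y\subset X$ if they hold at all points over $Y$.

Let $\mathfrak D$ be the $\mathrm{Cl}^{d,0}$-linear Dirac operator. After tensoring with the standard $\mathrm{Cl}^{1,1}$-module, we have one more Clifford symmetry and an odd self-adjoint involution $\varepsilon$ anticommuting with $\mathfrak D$. Put $B=\mathfrak D+\phi\varepsilon$.

On a component of $E_x\setminus Q$ the function $\phi$ is constant, so either $|\phi|\ge c$ or $\operatorname{scal}_g\ge c$ throughout that component. By the Lichnerowicz formula,
$$B^2=\mathfrak D^2+\phi^2\ge\min(c^2,c/4)$$
there. A complete family of Dirac-type operators whose square is uniformly positive outside a compact set is a self-adjoint Fredholm family [Eb1, §2]. It is invertible over the points where the bound holds on the whole fibre. We obtain a class [Eb1, §3]
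$$\operatorname{ind}(E,g,\phi)\in KO^{1-d}(X,Y).$$
It is natural under pullback, and hence invariant under concordance.

If $(E,g,0)$ is a Dirac datum, then $\mathfrak D$ itself has an index $\operatorname{ind}(E,g)\in KO^{-d}(X,Y)$. Two instances will be used.

**The Bott map.** Pull such a family back to $X\times[-1,1]$ and take the coordinate $b\in[-1,1]$ as potential. The result is positive over $b=\pm1$, and its index is the suspension of $\pm\operatorname{ind}(E,g)$. This is the formula for the Bott map in the Fredholm model [Eb1, §3.3].

**The index difference.** Let $\hat W=W\cup(\partial W\times[0,\infty))$, and let $x\mapsto g_x$ be a smooth map $X\to\mathcal R^+(W)_h$. The metrics $(1-t)g_0+tg_x$ on $\hat W$ have an index in $KO^{-d}(X\times[0,1],X\times\{0,1\})=KO^{-d-1}(X)$. By definition, this is the pullback of $\operatorname{inddiff}_{g_0}$.

### 3.2. Deformation and excision

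Suppose that $g$ and $g'$ are complete, with proper functions $r$ and $r'$. Then $(1-s)r+sr'$ is proper on $E\times[0,1]$, and its differential has norm at most $|dr|_g+|dr'|_{g'}$ in the metric $(1-s)g+sg'$. So a linear change of $g$ and $\phi$ preserves the index, provided that (3.1.2) holds throughout with fixed $Q$ and $c$.

This allows any change of complete metric where $|\phi|=1$. It also allows us to *stretch* a psc cylinder $k+dx^2$ to $k+a(x)^2dx^2$. Stretched metrics form a convex set and all have the same scalar curvature.

**Lemma 3.2.1.** *Let $(E,g,\phi)$ be a Dirac datum, let $A\subset E$ be closed, and suppose that $|\phi|=1$ on an open set $U\supset A$. After a change of $g$ inside $U$, the restriction to $E\setminus A$ is a Dirac datum with the same index.*

*Proof.* Let $E'=(E\times[0,1])\setminus(A\times[\frac12,1])$, a family over $X\times[0,1]$. Choose a smooth function $f\ge0$ on $E'$ which is supported in $U\times(0,1]$ and tends to infinity at the removed set. The function $r+f$ shows that $g+df^2$ is complete. Condition (3.1.2) holds outside the compact set $(Q\setminus U)\times[0,1]$. Thus $E'$ is a concordance between the two data. ∎

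### 3.3. The index theorem

A family $L\to X$ with a proper function $f:L\to\mathbb R$ has a Pontrjagin–Thom map $X\to\Omega^{\infty-1}\mathrm{MTSpin}(d)$. Let $\Lambda:\Omega^{\infty-1}\mathrm{MTSpin}(d)\to\Omega^{\infty+d-1}\mathrm{KO}$ be induced by the Thom class, so that $\Omega\Lambda=\hat{\mathscr A}_d$.

**Theorem 3.3.1** (Ebert [Eb2, §4]). *If $|df|\le1$, the index of $\mathfrak D+f\varepsilon$ in $KO^{1-d}(X)$ is the composite of the Pontrjagin–Thom map of $(L,f)$ with $\pm\Lambda$.*

This is the case $n=1$, $\mathbf A=\mathrm{Cl}^{d,0}$ of Ebert's theorem. No weight function is needed because $|df|$ is bounded. We restate it for a $\mathrm{Cob}$-cocycle $\gamma=(M_i,K_{ij})$ on a closed manifold $X$.

Shrink the cover so that the $K_{ij}$ have collars of a common width $\epsilon$. Gluing gives a family $L_\gamma\to X$. If $i$ and $j$ are the first and last indices with $x\in U_i$ and $x\in U_j$, its fibre over $x$ is
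$$\big((M_i\times(-\epsilon,0])\cup K_{ij}\big)\setminus M_j .$$
Over $U_i$, let $\chi_i$ rise from $0$ to $1$ by a fixed function across the middle third of $M_i\times(-\epsilon,0]$. Let it be $0$ before that third and $1$ beyond it. For a subordinate partition of unity $\lambda_i$, put $\chi=\sum\lambda_i\chi_i$. Outside a compact set, $\chi$ takes only the values $0$ and $1$.

**Corollary 3.3.2.** *For any complete metric $g$, we have $\operatorname{ind}(L_\gamma,g,2\chi-1)=\pm\Lambda\circ\alpha\circ\gamma$.*

*Proof.* Both sides are concordance invariants of $\gamma$. By the construction of $\alpha$ in [GMTW], we may assume that $\gamma$ is obtained by cutting some $(L,f)$ at locally chosen regular levels of $f$. Then $\alpha\circ\gamma$ is the Pontrjagin–Thom map of $(L,f)$.

Now $L_\gamma$ is open in $L$, and the same recipe defines $\phi=2\chi-1$ on all of $L$. By Lemma 3.2.1 we may compute the index on $L$, in a metric with $|df|\le1$. Outside a compact set we have $|f|\ge2$ and $\phi=\operatorname{sign}f$. There the potentials $\phi_s=(1-s)\phi+sf$ satisfy
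$$(\mathfrak D+\phi_s\varepsilon)^2\ge\phi_s^2-|d\phi_s|\ge(1+s)^2-s\ge1 .$$
They therefore give a Fredholm homotopy to the operator of Theorem 3.3.1. ∎

## 4. Proof of the main results

The map $\rho$ is constructed in Sections 4.1 and 4.2. Its index difference is computed in Sections 4.3 to 4.5.

### 4.1. Nullbordisms up to surgery

**Definition 4.1.1.** Let $M$ be an object of $\mathrm{Cob}$. An object of $\mathcal S(M)$ is a compact spin $d$-manifold $V\subset(-\infty,0]\times\mathbb R^\infty$ which agrees with the cylinder on $M$ near $\{0\}\times\mathbb R^\infty$. We call $M$ its *outer boundary*. Every other boundary component is called a *hole*. It is equipped with a collar $P\times[0,1]\to V$, for one of the manifolds $P$ of Section 2.1, which takes $P\times\{0\}$ onto it. These collars are disjoint from one another and from $M$.

A morphism $V\to V'$ is an inclusion of spin submanifolds in which $V'$ is obtained from $V$ by filling some holes with plugs. For each filled hole, the sign $\pm$ and the embedding $N^\pm\to V'$ extending its collar are part of the morphism. The remaining holes keep their collars and are the holes of $V'$.

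Gluing on a cobordism $K:M_0\leadsto M_1$ and translating gives a functor $K_*:\mathcal S(M_0)\to\mathcal S(M_1)$. This makes $\mathcal S$ a functor on $\mathrm{Cob}$.

**Proposition 4.1.2.** *If $K$, $M_0$ and $M_1$ are $1$-connected, then $K_*:B\mathcal S(M_0)\to B\mathcal S(M_1)$ is a homotopy equivalence.*

*Proof.* Cobordisms which are spin diffeomorphic relative to their ends are joined by a path of embedded cobordisms, so they induce homotopic maps. A cylinder induces a map homotopic to the identity, as one sees by shrinking its length to zero.

Let $J'$ be obtained from a cobordism $J$ by an admissible spin surgery. Removing the interior of the plug from $J$ leaves a cobordism $J^\circ$ with one hole. Extend the embedding and the spin structure of $J^\circ$ to $J'$. The two ways of filling the hole are morphisms
$$V\cup J\longleftarrow V\cup J^\circ\longrightarrow V\cup J'$$
which are natural in $V$. Hence $J_*\simeq J'_*$.

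Lemma 2.1.2 now gives $\bar K_*K_*\simeq\mathrm{id}$. The same argument applied to $\bar K$ gives $\bar K_*$ a left inverse. So $\bar K_*$ is an equivalence, and therefore so is $K_*$. ∎

### 4.2. Constructing the map

Fix a standard sphere $S\in\mathcal C$ and a disc $D\in\mathcal S(S)$. Choose a spin embedding of $D$ in $W$, away from the collar, and write $W=D\cup_SW_0$. We regard $W_0$ as a morphism $S\leadsto\partial W$ of $\mathrm{Cob}$, embedded compatibly with the collar of $\partial W$.

We apply Lemma 2.2.1 to the functor $\mathcal S$ on $\mathcal C$. Hypothesis (1) holds because an isotopy of $M$, or a homotopy of its spin structure, can be absorbed in a thin outer collar which misses all holes and plugs. Hypothesis (2) is Proposition 4.1.2. Transport of $D$ gives
$$\tau_1:\Omega_SB\mathcal C\longrightarrow B\mathcal S(S).$$

For $V\in\mathcal S(S)$, let $R(V)$ be the space of psc metrics on $V\cup_SW_0$ which are standard on the collars of the holes and of $\partial W$. Thus $R(D)=\mathcal R^+(W)_h$. We view $R(V)$ as a category with only identity morphisms. Extension by the standard metrics on the plugs makes $R$ a functor on $\mathcal S(S)$.

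Lemma 2.2.1 applies to $R$ as well. Hypothesis (1) holds because a bundle of collared compact manifolds over $X\times\mathbb R$ is isomorphic to one pulled back from $X$. If $V\to V'$ fills a single hole, it identifies $R(V)$ with the subspace of $R(V')$ of metrics which are standard on $N^\pm$. So hypothesis (2) follows from Theorem 2.1.1. Transport of $g_0$ gives
$$\tau_2:\Omega_DB\mathcal S(S)\longrightarrow\mathcal R^+(W)_h .$$

The disc $D$ gives a path from the basepoint to $\alpha(S)$, which we use to change basepoints. By Theorem 2.3.1 we may define
$$\rho=\tau_2\circ\Omega\tau_1\circ(\Omega^2\alpha)^{-1}:\ \Omega^{\infty+1}\mathrm{MTSpin}(d)\longrightarrow\mathcal R^+(W)_h .\tag{4.2.1}$$

### 4.3. The family associated to a cocycle

Consider a $(\mathrm{Cob}\wr\mathcal S)$-cocycle on a compact manifold $X$. It consists of bundles $V_i\to U_i$, with outer boundaries $M_i$, and compatible inclusions $V_i\subset V_j$. Each inclusion attaches a cobordism to $M_i$ and fills some holes. Shrink the cover so that these data extend to neighbourhoods of the closures $\overline{U_i}$.

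Let $E$ be the union of the fibrewise interiors of the $V_i$. It is Hausdorff, since two points of one fibre lie in a common $V_i$. So $E\to X$ is a family. Over $U_i$, every point of $E$ lies in $V_i$, or in a plug filling a hole of $V_i$, or beyond $M_i$.

Let $\gamma$ be the underlying $\mathrm{Cob}$-cocycle. For small $\epsilon$, the family $L=L_\gamma$ is an open subset of $E$, disjoint from all plugs and collars of holes. The function $\chi$ extends by zero to a smooth function on $E$ with support in $L$.

**Lemma 4.3.1.** *There are a complete metric $g$ on $E$ and a compact set $Q\subset E$ with the following properties.*

1. *On $L\setminus Q$ we have $\chi=1$.*
2. *The set $E\setminus(L\cup Q)$ lies in the plugs and the collars of holes, and $g$ is standard there up to stretching the collars.*
3. *Over any open set on which $\gamma$ is constant at $\partial W$, the metric on $L\setminus Q$ may be taken to be a stretched form of $h+dx^2$.*

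*Proof.* On $E|_{U_i}$ choose a metric $g_i$ which is standard on the collars of the holes of $V_i$ and on their plugs. Where $M_i$ is constant at $\partial W$, take it to be standard on the outer collar too.

Choose a smooth function $\delta_i:E|_{U_i}\to[0,1]$ which is positive exactly on the interior of $V_i$. Let it be a fixed function of the collar coordinate on each collar of $V_i$, and $1$ on the rest of $V_i$. Choose smooth functions $\mu_i:X\to[0,1]$ with $\{\mu_i>0\}=U_i$. Put
$$r=\Big(\sum_{i=1}^n\mu_i\delta_i\Big)^{-1},\qquad g=\sum_{i=1}^n\lambda_ig_i+dr^2 .$$
The function $r$ is smooth, because the data extend beyond $\overline{U_i}$. It is proper, because $\{r\le C\}$ lies in the union of the compact sets $\{\mu_i\ge\frac1{nC},\ \delta_i\ge\frac1{nC}\}$. Since $|dr|_g\le1$, the metric $g$ is complete.

Consider a hole of some $V_i$ over $x$, and let $x\in U_j$. Either it is also a hole of $V_j$, or it is filled in $V_j$. In the first case $\delta_j$ depends only on the collar coordinate on its collar, and vanishes on its plug. In the second case $\delta_j=1$ on both. So on these sets, adding $dr^2$ only stretches the collar. The same holds on the outer collar in the situation of (3).

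Let $Q_i$ be the part of $V_i$ over $\operatorname{supp}\lambda_i$, with the collars $P\times[0,1)$ and $M_i\times(-\epsilon/3,0]$ removed. Let $Q=\bigcup Q_i$. Take $e\in E_x\setminus Q$, and any $i$ with $x\in\operatorname{supp}\lambda_i$. If $e\in L$, then $e$ lies in the last third of the outer collar of $V_i$ or beyond it, so $\chi_i(e)=1$. If $e\notin L$, then $e$ lies in the collar or the plug of a hole of $V_i$, where $g_i$ is standard. Summing over $i$ proves all three claims. ∎

Now let $u:X\to B\mathcal S(S)$ be represented by a cocycle $(V_i)$. Apply the lemma to the cocycle $(V_i\cup W_0)$, whose outer boundary is constant at $\partial W$. By (2) and (3), $g$ has uniformly positive scalar curvature outside $Q$. We define
$$\operatorname{ind}(u)=\operatorname{ind}(E,g)\in KO^{-d}(X).$$
All choices can be interpolated over a concordance, so this class depends only on the homotopy class of $u$.

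### 4.4. Two index computations

**Proposition 4.4.1.** *Let $X$ be a closed manifold and let $w:X\to\Omega_DB\mathcal S(S)$ have adjoint $\bar w$. Then*
$$\operatorname{ind}(\bar w)=\pm\sigma(\operatorname{inddiff}_{g_0}\circ\tau_2\circ w).$$

*Proof.* Take a lift of $w$ to $\mathcal S(S)\wr R$. It provides compatible psc metrics on bundles $V_i\cup W_0$ over $X\times[0,1]$. At both ends the fibre is $W$. The metric is $g_0$ at $t=0$, and at $t=1$ it is a family $g_x$ representing $\tau_2w$.

Over $X\times[1,2]$ append the constant cocycle $D$, with the linear path of metrics on $W$ from $g_x$ to $g_0$. Identify $t=2$ with $t=0$. The underlying cocycle represents $\bar w$.

Use these metrics, extended over the plugs, as the $g_i$ of Lemma 4.3.1. Over $X\times[0,1]$ they agree with one another, and $dr^2$ only stretches cylindrical collars. So $(E,g,0)$ is positive there, and $\operatorname{ind}(\bar w)$ is the image of the relative index over $X\times[1,2]$. Over this interval the fibres are $W$ with its collar stretched to infinite length, that is, $\hat W$. The relative index is therefore the index difference, with the interval reversed. ∎

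**Proposition 4.4.2.** *Let $Y$ be a closed manifold and let $v:Y\to\Omega_SB\mathcal C$. Then*
$$\operatorname{ind}(\tau_1v)=\pm\hat{\mathscr A}_d\circ\Omega\alpha\circ v .$$

*Proof.* Take a lift of $v$ to $\mathcal C\wr\mathcal S$. The inclusions $V\subset V\cup W_0$ form a natural transformation in $\mathrm{Cob}\wr\mathcal S$, so they give concordances by which we prolong the lift at both ends. We obtain a cocycle on $Y\times[0,1]$ which is $W$ near $t=0$ and $(\tau_1v)\cup W_0$ near $t=1$. Its image in $\mathrm{Cob}$ is the family of loops $v$, conjugated by the path $W_0$. So it closes up to a cocycle $\gamma$ on $Y\times S^1$ which represents $\bar v$.

Let $E$, $L$, $\chi$ and $g$ over $Y\times[0,1]$ be as in Lemma 4.3.1. Let $\Sigma$ be the boundary of the rectangle $[0,1]\times[-1,1]$, with coordinates $(t,b)$. Parametrise $\Sigma$ smoothly by a circle, pausing at the corners, and pull everything back to $Y\times\Sigma$. Consider the potentials
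$$\phi_s=b\,\chi+\big((1-s)b-s\big)(1-\chi),\qquad 0\le s\le1 .$$

These satisfy (3.1.2) outside the pullback of $Q$, uniformly in $s$. Off $L$ we have $\chi=0$, and the metric has uniformly positive scalar curvature. On $L$ we have $\phi_s=b$. Here $|b|=1$ over the horizontal edges, and over the vertical edges the metric is a stretched form of $h+dx^2$. Hence $\phi_0$ and $\phi_1$ have the same index $\xi\in KO^{1-d}(Y\times\Sigma)$. We compute it in both ways.

*The potential $\phi_0=b$.* This datum is positive over the horizontal edges, so $\xi$ is the sum of contributions from the two vertical edges. Each is given by the Bott map. The edge $t=0$ contributes the suspension of $\operatorname{ind}(\hat W,g_0)=0$. The edge $t=1$ contributes the suspension of $\pm\operatorname{ind}(\tau_1v)$. Thus
$$\xi=\pm\sigma\operatorname{ind}(\tau_1v).$$

*The potential $\phi_1=b\chi+\chi-1$.* This equals $-1$ near $E\setminus L$, so we may remove that set by Lemma 3.2.1. It also equals $-1$ everywhere over the bottom edge. So we may remove all fibres over that edge, except over two equal short segments at its ends.

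Over these segments and the vertical edges, the fibre is now $\partial W\times(-\epsilon,0)$, and $\chi$ is a fixed function of the collar coordinate. After a linear change of metric as in Section 3.2, the data on the left and right sides of the rectangle coincide. The three lower edges therefore carry a path of Dirac data, ending at the empty datum, followed by the reverse of that path. We cancel these by a concordance.

What remains is the top edge with its ends identified. This is the datum $(L_\gamma,g,2\chi-1)$, so Corollary 3.3.2 gives
$$\xi=\pm\Lambda\circ\alpha\circ\bar v=\pm\sigma(\hat{\mathscr A}_d\circ\Omega\alpha\circ v).$$
The proposition follows because $\sigma$ is injective. ∎

### 4.5. Finishing the proofs of Theorems A and B

*Proof of Theorem A.* Every finite complex is a homotopy retract of a closed manifold, namely the double of a regular neighbourhood in Euclidean space. So it suffices to consider a closed manifold $X$ and a map $z:X\to\Omega^2B\mathcal C$.

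Let $v:X\times S^1\to\Omega B\mathcal C$ be the adjoint of $z$. Then $\tau_1v$ is the adjoint of $\Omega\tau_1\circ z$. Propositions 4.4.1 and 4.4.2 give
$$\sigma(\operatorname{inddiff}_{g_0}\circ\tau_2\circ\Omega\tau_1\circ z)=\pm\operatorname{ind}(\tau_1v)=\pm\hat{\mathscr A}_d\circ\Omega\alpha\circ v=\pm\sigma(\Omega\hat{\mathscr A}_d\circ\Omega^2\alpha\circ z).$$
The map $\sigma$ is injective, and the sign does not depend on $X$ or $z$. So for the map $\rho$ of (4.2.1), the composite $\operatorname{inddiff}_{g_0}\circ\rho$ is weakly homotopic to $\pm\Omega\hat{\mathscr A}_d$. If the sign is negative, precompose $\rho$ with reversal of loops. ∎

*Proof of Theorem B.* Adding a trivial line gives a spectrum map $\Sigma^{-1}\mathrm{MTSpin}(2n)\to\mathrm{MTSpin}(2n+1)$ which pulls the Thom class back to the Thom class. Let $\rho'$ be the induced map $\Omega^{\infty+2}\mathrm{MTSpin}(2n)\to\Omega^{\infty+1}\mathrm{MTSpin}(2n+1)$, followed by $\rho$. ∎

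## 5. Computational consequences

The computations of [BERW, §5] apply unchanged to our maps. For completeness we recall the argument from there which gives Corollary C.

*Proof of Corollary C.* Put $m=k+d+1$. By Theorem A, it suffices to show that the Thom class induces a nonzero map $\pi_{k+1}\mathrm{MTSpin}(d)\to KO_m(*)$ whenever the target is nonzero.

On the bottom cell of $\mathrm{MTSpin}(d)$, the Thom class is the unit of $\mathrm{KO}$. The unit is surjective on homotopy groups in degrees $m\equiv1,2\pmod 8$, by [Ad, Theorem 1.2].

If $m=4s$, the Hurewicz and Thom isomorphisms identify the rationalised map with evaluation of $\pm\hat A_s$ on $H_{4s}(B\mathrm{Spin}(d);\mathbb Q)$. This class restricts on $B\mathrm{Spin}(2)$ to the $x^{2s}$ term of $x/\sinh x$, which is nonzero. ∎
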